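# Exact Risk and Contraction Radius of Fully Bayesian Shrinkage Priors over Nearly Black Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normal mean vector of dimension $n$ has at most $p=o(n)$ non-zero entries, and $p$ is unknown. We study global-local shrinkage priors whose local variances have a regularly varying tail of any index $a>0$. The global parameter receives a fixed hyperprior, such as the half-Cauchy. We show that the maximum quadratic risk of the posterior mean is asymptotic to $\max(1,a/2)\cdot 2p\log(n/p)$, so the posterior mean is adaptively minimax with the exact constant if and only if $a\le2$. For $a<2$ it exceeds the minimax risk by at most $(1+o(1))\,p\log\log(n/p)$, with equality when $p\ge\sqrt{\log n}$. For $p\to\infty$ we also find the exact squared contraction radius of the posterior. It is $\max\{1,a/(1-a)\}\cdot2p\log(n/p)$ if $a<1$, and the minimax rate is missed if $a\ge1$. In particular, the horseshoe with a half-Cauchy hyperprior has the minimax constant both as an estimator and as a posterior distribution.

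## 1. Introduction

In many high-dimensional problems only a small and unknown fraction of the parameters differ from zero. One-group shrinkage priors model this by giving each parameter a normal distribution whose scale is the product of a local and a global factor. The best known example is the horseshoe of Carvalho, Polson and Scott (2010), in which both factors are half-Cauchy.

Most of the theory treats the global factor $\tau$ as a constant tuned to the number $p$ of non-zero means. In that setting van der Pas, Kleijn and van der Vaart (2014) obtained the minimax rate for the horseshoe. Ghosh and Chakrabarti (2014) proved it for a class of priors with tail index $a\in[1/2,1)$, and van der Pas, Salomond and Schmidt-Hieber (2016) gave more general sufficient conditions. Ghosh and Chakrabarti (2017) and Qin and Ghosh (2024) obtained the exact minimax constant for posterior means. Han (2026) derived higher-order risk expansions for $0<a<2$, again with $\tau$ chosen from $p$.

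Less is known when $\tau$ is learned from the data. Van der Pas, Szabó and van der Vaart (2017) proved contraction of the hierarchical horseshoe at the rate $p\log n$, with the hyperprior truncated to $[1/n,1]$. For the truncated half-Cauchy they need $p\gtrsim\log n$. Paul and Chakrabarti (2022) extended this to three parameter beta normal priors. Song (2020) came arbitrarily close to the minimax constant by taking $a$ near zero, a hyperprior depending on $n$, and signals of restricted size. Outside the fully Bayesian setting, adaptation with the exact leading constant is known for false discovery rate thresholding (Abramovich et al., 2006) and nonparametric empirical Bayes (Jiang and Zhang, 2009), over wide ranges of $p$.

Ghosh and Chakrabarti (2014) asked whether their priors keep their optimality when $\tau$ has a hyperprior. We answer this for every $a>0$, with matching upper and lower bounds and no condition on the signal sizes. The answer changes at $a=1/2$, $a=1$ and $a=2$.

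Section 2 describes the priors, Section 3 states the results and Section 4 discusses them. All proofs are in the Appendix.

### Notations and Definition

We write $\phi,\Phi$ for the standard normal density and distribution function, and $Z$ for a standard normal variable. Positive constants $C,c$ may change from line to line and do not depend on $n$, $p$ or the true mean. We write $x\lesssim y$ for $x\le Cy$, $x\asymp y$ for $x\lesssim y\lesssim x$, and $x\sim y$ for $x/y\to1$.

**Definition 1.1.** A positive measurable function $f$ is *regularly varying* with index $\beta$ at infinity (or at zero) if $f(su)/f(u)\to s^\beta$ for every $s>0$ as $u\to\infty$ (or $u\to0$).

## 2. A Hierarchical Class of Tail Robust Shrinkage Priors

We observe $X\sim N_n(\theta_0,I_n)$, where $\theta_0$ lies in the set $l_0[p]$ of vectors with at most $p$ non-zero entries. All limits are taken as $n\to\infty$ with $1\le p=p_n=o(n)$. The minimax risk satisfies
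$$
R_n^*=\inf_{\tilde\theta}\sup_{\theta_0\in l_0[p]}E_{\theta_0}\|\tilde\theta-\theta_0\|^2
=2p\log\frac np-(1+o(1))\,p\sqrt{8\log\frac np\,\log\log\frac np}.\tag{2.1}
$$
The first term goes back to Donoho et al. (1992) and the second to Johnstone (1994). Lemma A.5 proves the form we need.

The prior is
$$
\theta_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2)\ \text{ independently},\qquad \lambda_i>0\ \text{ i.i.d.},\qquad\tau\sim\pi,
$$
with $\tau$ independent of the $\lambda_i$. Let $g$ be the density of $\xi=\lambda_1Z$.

**Assumption 2.1.** The laws of $\lambda_1$ and $\tau$ do not depend on $n$, and:

1. $t\mapsto P(\lambda_1^2>t)$ is regularly varying at infinity with index $-a<0$.
2. $\pi$ is a probability density of the form $\tau^{A-1}\psi(\tau)$, where $A>0$, $\psi$ is non-increasing and $0<\psi(0+)<\infty$.
3. Either $\pi$ has bounded support, or $g$ is regularly varying at zero with index greater than $-1$.

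Part 1 holds when $\lambda_1^2$ has density $Kt^{-a-1}L(t)$ with $L$ slowly varying. Hence, with a uniform hyperprior for instance, the whole class of Ghosh and Chakrabarti (2014) is covered, without their bounds on $L$.

Part 2 allows half-Cauchy, half-$t$, half-normal, gamma and uniform hyperpriors. The second alternative in part 3 holds when $g$ is bounded or has a logarithmic or integrable power pole. This includes the horseshoe, three parameter beta normal, generalized double Pareto and Student priors.

Assumption 2.1 is in force throughout. We write $\Pi(\cdot\mid X)$ for the posterior and put
$$
\hat\theta=E(\theta\mid X),\qquad R_n=\sup_{\theta_0\in l_0[p]}E_{\theta_0}\|\hat\theta-\theta_0\|^2 .
$$

## 3. Theoretical Results

Theorem 3.1 is a finite-sample bound for the zero coordinates. Theorems 3.2 and 3.3 concern the total risk of $\hat\theta$, and Theorem 3.4 concerns the whole posterior.

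**Theorem 3.1.** *There is a constant $B$, depending only on the prior, such that for all $n$, $p$ and $\theta_0\in l_0[p]$,*
$$
\sum_{i:\theta_{0i}=0}E_{\theta_0}\hat\theta_i^2\le A+Bp .
$$
*For the horseshoe with a half-Cauchy hyperprior the bound is $p+1$.*

The proof combines Stein's identity with the fact that $\tau$ is a scale parameter. It needs no information on where the posterior of $\tau$ lies.

**Theorem 3.2.** *For every $a>0$,*
$$
R_n\sim\max(1,a/2)\cdot2p\log(n/p).
$$

Theorem 3.1 of Ghosh and Chakrabarti (2014) gives the order $p\log(n/p)$ when $1/2\le a<1$, $p\to\infty$ and $p$ is known. Theorem 3.2 needs none of these conditions and identifies the constant. For $a<2$ we can also identify the distance to the minimax risk.

**Theorem 3.3.** *Let $0<a<2$. Then*
$$
R_n\le R_n^*+(1+o(1))\,p\log\log(n/p),
$$
*with equality if $p\ge\sqrt{\log n}$. If $p\le\log n$, then also $R_n\le R_n^*+2p\log p+O(p)$.*

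Thus $\hat\theta$ reproduces both terms of (2.1) without knowing $p$. For $p\ge\sqrt{\log n}$, the leading term of its excess risk is the same for all these priors. The last bound shows that the exponent $1/2$ in the condition $p\ge(\log n)^{1/2}$ cannot be lowered.

For the whole posterior, put
$$
\gamma(a)=\begin{cases}1,&0<a\le1/2,\\ a/(1-a),&1/2<a<1,\\ \infty,&a\ge1.\end{cases}
$$

**Theorem 3.4.** *Let $p\to\infty$. For every fixed $\Gamma>0$,*
$$
\sup_{\theta_0\in l_0[p]}E_{\theta_0}\Pi\Big(\|\theta-\theta_0\|^2>2\Gamma p\log\frac np\,\Big|\,X\Big)\longrightarrow
\begin{cases}0,&\Gamma>\gamma(a),\\1,&\Gamma<\gamma(a).\end{cases}
$$
*If $a>1$, the limit remains $1$ when $2\Gamma p\log(n/p)$ is replaced by $p(n/p)^b$ with $b<1-1/\min(a,2)$.*

The constant has a simple origin. A signal that the posterior misses costs at most about $2\log(n/p)$. A signal that it detects costs little by itself, but it raises $\tau$, which spreads the posterior of the zero coordinates. That indirect cost is $a/(1-a)$ times $2\log(n/p)$ per signal. The two costs coincide at the tail index of the horseshoe.

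## 4. Discussion

The table shows the limiting ratios to $2p\log(n/p)$.

| Tail index | Risk of the posterior mean | Squared posterior radius |
|---|---|---|
| $0<a\le1/2$ | $1$ | $1$ |
| $1/2<a<1$ | $1$ | $a/(1-a)$ |
| $1\le a\le2$ | $1$ | $\infty$ |
| $a>2$ | $a/2$ | $\infty$ |

A pole at the origin is not needed for full Bayes optimality, since the Cauchy prior has the same constants as the horseshoe. A Student prior with three degrees of freedom has a second-order minimax posterior mean, yet its posterior misses the minimax rate by a power of $n/p$. Castillo and Mismer (2018) found a gap of this kind for empirical Bayes spike and slab posteriors with a Laplace slab.

We have not determined the exact excess risk for $a=2$ or for $p<\sqrt{\log n}$, nor the exact radius for $a\ge1$. The proof of Theorem 3.1 does not apply to plug-in estimates of $\tau$.

## Appendix

### A.1 Proofs

We use the following facts from Bingham, Goldie and Teugels (1987, Chapter 1), and their analogues at zero. Let $f$ be locally bounded and regularly varying at infinity with index $\beta$.

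- The convergence in Definition 1.1 is locally uniform in $s$, and $f(u)=u^{\beta+o(1)}$.
- (Potter) For $\delta>0$, $s\ge1$ and large $u$, $f(su)/f(u)\ge s^{\beta-\delta}/2$.
- (Karamata) $uf(u)/|\beta+1|$ is asymptotic to $\int_1^uf$ if $\beta>-1$, and to $\int_u^\infty f$ if $\beta<-1$.
- (Monotone density) If $f$ is convex and differentiable, then $uf'(u)/f(u)\to\beta$.

Put $\alpha=2a$. By Breiman (1965), $P(|\xi|>u)\sim E|Z|^\alpha P(\lambda_1>u)$. Since $g$ decreases on $(0,\infty)$, it follows that $2ug(u)\sim\alpha P(|\xi|>u)$.

Let $\mathcal T=\{\tau>0:\pi(\tau)>0\}$. Write $P_\tau,E_\tau,g_\tau$ for the law, expectation and density of one coordinate $\theta=\tau\xi$. Define
$$
m_\tau=\phi*g_\tau,\qquad r_\tau(x)=\frac{m_\tau(x)}{\phi(x)}=E_\tau\big[e^{-\theta^2/2}\cosh\theta x\big],\qquad T_\tau(x)=E(\theta\mid x,\tau),
$$
$$
s_\tau(x)=\tau\partial_\tau\log m_\tau(x)=E\big(\theta(x-\theta)\mid x,\tau\big),\qquad \omega(u)=-1-\frac{ug'(u)}{g(u)} .
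$$
Then $\tau\partial_\tau\log g_\tau(\theta)=\omega(\theta/\tau)\ge-1$. Conditioning on $\lambda$ gives $|T_\tau(x)|\le|x|$ and $E(\theta^2\mid x,\tau)\le1+x^2$.

For $\tau<1$ put
$$
\zeta_\tau=\sqrt{2\alpha\log(1/\tau)},\qquad q(\tau)=P_\tau(|\theta|>\zeta_\tau),\qquad v(\tau)=E_\tau\min(\theta^2,1).
$$
Both $q$ and $v$ are continuous and increasing, $v(\tau)\gtrsim\tau^2$, and $q$ is regularly varying at zero with index $\alpha$. As $\tau\to0$,
$$
v(\tau)=\tau^{\min(\alpha,2)+o(1)},\quad q(\tau)=\tau^{\alpha+o(1)},\quad g_\tau(1)=\tau^{\alpha+o(1)},\quad xg_\tau(x)\asymp q(\tau)\ \text{ for }x\asymp\zeta_\tau.\tag{A.1}
$$

**Lemma A.1.** *We have $\omega(u)\to\alpha$ as $|u|\to\infty$. There are $B\ge\alpha$ and $\tau_0\in\mathcal T\cap(0,1)$ such that:*

1. *For $\tau\in\mathcal T$, $\omega(\theta/\tau)\le B$ when $|\theta|\ge1$, and $-1\le s_\tau(x)\le B$ for all $x$.*
2. *$\omega(u)\ge\alpha/2$ for $|u|\ge1/\tau_0$, and $r_\tau\ge1/2$ for $\tau\le\tau_0$.*
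3. *$m_\tau\le\exp(C\sigma^c)\,m_\sigma$ for $\tau\le\sigma\le\tau_0$.*

*Proof.* The function $t\mapsto g(\sqrt t)$ is convex, so the monotone density theorem gives the limit of $\omega$. Together with $r_\tau(x)\ge r_\tau(0)\to1$, this gives part 2.

Since $(ug)'=-\omega g$, integration by parts yields
$$
\tau\partial_\tau m_\tau(x)=\int\phi(x-\tau u)\,\omega(u)g(u)\,du.\tag{A.2}
$$
Hence $s_\tau\ge-1$. If $g$ is regularly varying at zero, then $\omega$ also has a limit at zero. It is then bounded, and part 1 follows.

Otherwise $\mathcal T$ is bounded. The function $\omega$ is bounded outside every neighbourhood of zero, and the range $|u|\le1$ contributes at most $2\phi((|x|-\tau)_+)$ to (A.2). Moreover,
$$
m_\tau(x)\ge\int_1^2\phi(|x|-\tau u)g(u)\,du\gtrsim\phi((|x|-\tau)_+),
$$
as one sees separately for $|x|\ge2\tau$ and $|x|<2\tau$. So part 1 holds again.

For part 3 let $f(\theta)=e^{-\theta^2/2}\cosh\theta x$, so that $\tau\partial_\tau r_\tau(x)=2\int_0^\infty\theta f'g_\tau$. For $|x|\ge2$, $f$ increases on $[0,1]$. For $\tau\le\tau_0$,
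$$
\int_1^\infty\theta f'g_\tau=-f(1)g_\tau(1)+\int_1^\infty f(\theta)\omega(\theta/\tau)g_\tau(\theta)\,d\theta\ge g_\tau(1)\Big(c\min_{[2,3]}f-f(1)\Big).
$$
The right side is positive when $|x|$ exceeds a constant $x_0\ge2$. For $|x|\le x_0$ we have $|\theta f'(\theta)|\lesssim\min(\theta^2,1)$. Thus $s_\tau(x)\ge-Cv(\tau)\ge-C\tau^c$ for all $x$. Integrate this against $d\tau/\tau$. ∎

**Proof of Theorem 3.1.** Let $\Lambda(\tau)=\prod_im_\tau(X_i)$. Since $\psi$ is non-increasing, for $0<b<1$,
$$
\int\pi(\tau)\Lambda(b\tau)\,d\tau=b^{-A}\int\tau^{A-1}\psi(\tau/b)\Lambda(\tau)\,d\tau\le b^{-A}\int\pi\Lambda .
$$
Equality holds at $b=1$. Take left derivatives there, using Lemma A.1(1) for domination. This gives
$$
\sum_{i=1}^nE\big(s_\tau(X_i)\mid X\big)\ge-A.\tag{A.3}
$$
The $i$th term equals $X_i\hat\theta_i-\operatorname{Var}(\theta_i\mid X)-\hat\theta_i^2$, and $\partial\hat\theta_i/\partial X_i=\operatorname{Var}(\theta_i\mid X)$. If $\theta_{0i}=0$, Gaussian integration by parts (Stein, 1981) shows that this term has expectation $-E_{\theta_0}\hat\theta_i^2$. Every other term is at most $B$. Taking expectations in (A.3) proves the bound.

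For the horseshoe, $u^2g(u)$ is proportional to $\int_0^\infty e^{-t}u^2(u^2+2t)^{-1}dt$, which increases in $|u|$. Thus $\omega\le1$, and $B=1$ works by (A.2). The half-Cauchy has $A=1$. ∎

We next compare the prior with a two-groups prior, using a threshold in the spirit of Johnstone and Silverman (2004). Write $m_\tau=m^0_\tau+m^1_\tau$, where the two terms come from $|\theta|\le1$ and $|\theta|>1$. Put $\bar x=\max(|x|,1)$ and
$$
w_\tau(x)=\frac{m_\tau^0(x)}{m_\tau(x)},\qquad U_\sigma(x)=v(\sigma)e^{|x|}+\frac{\bar xg_\sigma(\bar x)}{\phi(x)},\qquad y_t^2=2\log\frac{\zeta_t}{q(t)} .
$$

**Lemma A.2.** *Let $\tau\in\mathcal T$.*

1. *$E((\theta-x)^21\{|\theta|>1\}\mid x,\tau)\le C$, and for every $\mu$,*
$$E((\theta-\mu)^2\mid x,\tau)\le\mu^2w_\tau(x)+C(1+(x-\mu)^2).$$
2. *If $\tau\le\sigma\le\tau_0$, then $|m^0_\tau(x)/\phi(x)-1|\le v(\sigma)e^{|x|}$. Each of $|r_\tau-1|$, $1-w_\tau$ and $|T_\tau|$ is at most $CU_\sigma$. For fixed $\eta>0$, $U_\sigma\to0$ uniformly on $|x|\le(1-\eta)\zeta_\sigma$ as $\sigma\to0$.*
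3. *For small $t$ and all $x$,*
$$w_\tau(x)\le C\exp\{D_\tau(x)-c(x^2-y_t^2)\},\qquad D_\tau(x):=1\{\tau<t\}\Big(\log\frac{m_t(x)}{m_\tau(x)}\Big)_+ .$$

*Proof.* By Lemma A.1, $|\log g_\tau(\theta)-\log g_\tau(\bar x)|\le(B+1)|\theta-x|$ for $|\theta|\ge1$. Hence
$$
m^1_\tau(x)\asymp g_\tau(\bar x),\qquad E\big((\theta-x)^2\mid x,\tau,|\theta|>1\big)\le C.\tag{A.4}
$$
Given $|\theta|\le1$, the posterior mean of $\theta$ has the sign of $x$. The conditional mean of $(\theta-\mu)^2$ is therefore at most $\mu^2+1+2|x-\mu|$. This proves part 1.

For $|\theta|\le1$, both $|e^{-\theta^2/2}\cosh\theta x-1|$ and $|\theta\sinh\theta x|$ are at most $\theta^2e^{|x|}$. The bounds in part 2 follow from this, (A.4), $r_\tau\ge1/2$ and $g_\tau(\bar x)\le g_\sigma(\bar x)$. The limit follows from $\bar xg_\sigma(\bar x)\le g_\sigma(1)$ and (A.1).

In part 3 we may assume $x\ge y_t$. Suppose first that $\sigma=\max(\tau,t)\le\tau_0$. By (A.1), $g_t(y_t)\asymp\phi(y_t)$, so
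$$
Q:=\frac{\phi(x)}{g_\sigma(x)}\le\frac{\phi(x)}{g_t(x)}\lesssim(x/y_t)^{B+1}e^{-(x^2-y_t^2)/2}\lesssim e^{-(x^2-y_t^2)/4}.
$$
Choose $\beta\in(0,1)$ with $v(\sigma)\lesssim g_\sigma(1)^\beta$ on $(0,\tau_0]$. Since $g_\sigma(1)\le x^{B+1}g_\sigma(x)$,
$$
v(\sigma)e^xQ\lesssim x^{B+1}e^x\phi(x)^\beta Q^{1-\beta}\lesssim Q^{1-\beta}.
$$
Therefore $w_\tau(x)\lesssim e^{D_\tau(x)}(Q+Q^{1-\beta})$, as required.

If $\tau>\tau_0$, then $P_\tau(|\theta|\le1)\lesssim g_\tau(1)$. This follows from compactness when $\mathcal T$ is bounded, and from Karamata's theorem at zero otherwise. Consequently
$$
m^0_\tau(x)/m^1_\tau(x)\lesssim\bar x^{B+1}\phi(\bar x-1)\lesssim e^{-x^2/4}\qquad(\tau>\tau_0,\ x\in\mathbb R),\tag{A.5}
$$
which completes the proof. ∎

From now on $S$ is a set of exactly $p$ indices containing the support of $\theta_0$. Put
$$
N=n-p,\qquad\zeta=\sqrt{2\log(n/p)},\qquad L(\tau)=\prod_{i\notin S}r_\tau(X_i),\qquad \bar L(I)=\frac1{\pi(I)}\int_IL\,d\pi .
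$$
We measure the distance from $m_\tau$ to $\phi$ by
$$
H(\tau)=-2\log E\sqrt{r_\tau(Z)},\qquad \chi(\tau)=E\frac1{r_\tau(Z)}-1=\int\frac{(m_\tau-\phi)^2}{m_\tau}.
$$

**Lemma A.3.**

1. *As $\tau\to0$, $v^2\lesssim H\le\chi\lesssim q+v^2$. If $\alpha<4$, then $H\sim\chi\sim q$.*
2. *If $\alpha<4$, then as $t\to0$, $H(ut)\ge(1-o(1))H(t)(1+\alpha\log u)$ uniformly over $u\ge1$ with $ut\in\mathcal T$.*
3. *Let $I,I'$ have positive prior mass. Then $E\bar L(I)=1$, and $E\bar L(I)^{1/2}\le e^{-NH(t)/2}$ if $I\subset[t,\infty)$. Both $E[1/\bar L(I')]$ and $E[\bar L(I)/\bar L(I')]$ are at most $\exp(N\sup_{I'}\chi)$.*

*Proof.* Jensen's inequality gives $H\le\log(1+\chi)\le\chi$. By Lemma A.2(2) and Minkowski's inequality,
$$
\sqrt\chi\le Cv+\Big(\int(m_\tau^1)^2/m_\tau\Big)^{1/2}.
$$
The range $|x|\le(1-\eta)\zeta_\tau$ contributes at most $Cg_\tau(1)^2\zeta_\tau e^{(1-\eta)^2\zeta_\tau^2/2}=o(q)$ to the integral. Elsewhere the integrand is at most $m^1_\tau$, and so contributes at most
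$$
P_\tau(|\theta|>(1-2\eta)\zeta_\tau)+P_\tau(|\theta|>1)P(|Z|>\eta\zeta_\tau)=\big((1-2\eta)^{-\alpha}+o(1)\big)q.
$$
Thus $\sqrt\chi\le Cv+(1+o(1))\sqrt q$.

Conversely, for every Borel set $F$,
$$
H\ge\int(\sqrt{m_\tau}-\sqrt\phi)^2\ge\Big(\sqrt{\textstyle\int_Fm_\tau}-\sqrt{\textstyle\int_F\phi}\Big)^2 .
$$
Taking $F=\{|x|>1\}$ gives $H\gtrsim v^2$. Taking $F=\{|x|>(1+\eta)\zeta_\tau\}$ gives $H\ge((1+2\eta)^{-\alpha}-o(1))q$. Since $v^2=o(q)$ for $\alpha<4$, part 1 follows.

In part 2, $H$ is regularly varying at zero with index $\alpha$. For bounded $u$, use $u^\alpha\ge1+\alpha\log u$. For large $u$ with $ut\le\tau_1$, where $\tau_1$ is a small constant, use Potter's bound.

It remains to treat $ut>\tau_1$. The function $H$ is positive and continuous. If $\mathcal T$ is unbounded, then $E|\xi|^{-b}<\infty$ for some $b>0$, so $e^{-H(\tau)}\lesssim\sup_xm_\tau(x)=m_\tau(0)\lesssim\tau^{-b}$. In either case $H(ut)\gtrsim1+\log(ut/\tau_1)$. This suffices because $H(t)\log(1/t)\to0$.

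For part 3, note that $r_\sigma(x)$ increases in $|x|$, and that $|x|$ is stochastically increasing in $\tau$ under $m_\tau$. Hence
$$
\int m_\tau/r_\sigma\le1+\chi(\sigma),\qquad \int m_\tau r_t^{-1/2}\le\int m_tr_t^{-1/2}=e^{-H(t)/2}\quad(\tau\ge t).
$$
By Jensen's inequality, $1/\bar L(I')$ is at most the average of $1/L$ over $I'$. This gives the last two bounds. By Cauchy–Schwarz,
$$
E\bar L(I)^{1/2}\le\big(E[\bar L(I)L(t)^{-1/2}]\;EL(t)^{1/2}\big)^{1/2}\le e^{-NH(t)/2}.
$$
Finally $Er_\tau(Z)=1$, so $E\bar L(I)=1$. ∎

Let $\mathbb P,\mathbb E$ refer to drawing $X$ under $\theta_0$ and then $(\tau,\theta)$ from the posterior. The next lemma controls the effect of values of $\tau$ that are too small.

**Lemma A.4.** *Let $p\zeta^{-2}\le\kappa\le p$. Define $t$ by $n(q(t)+v(t)^2)=\kappa$, and put $\Delta=\sum_{i\in S}D_\tau(X_i)$. For a large constant $C_1$, put*
$$
z^2=y_t^2+C_1\log y_t,\qquad V=\sum_{i\in S}X_i^21\{|X_i|>z,\ |\theta_i|\le1\},\qquad \bar k=\sum_{i\in S}P(|X_i|>z).
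$$
*Then $z^2\sim\max(1,\alpha/4)\zeta^2$, and for large $n$,*
$$
\mathbb E(e^\Delta\mid X_S)\le Ce^{C\kappa},\qquad\mathbb EV\le C\kappa\zeta^2,\qquad\mathbb P(\tau\le t/2)\le Ce^{C\kappa-c\bar k}.
$$

*Proof.* By (A.1), $t=(p/n)^{1/\min(\alpha,4)+o(1)}$. This gives the asymptotics of $z$ and shows that $pt^c=o(\kappa)$.

For $\tau<t\le\sigma\le2t$, Lemma A.1(3) gives $e^{D_\tau}m_\tau=\max(m_\tau,m_t)\le e^{Ct^c}m_\sigma$. Restricting the denominator of the posterior to $[t,2t]$, we obtain
$$
E(e^\Delta\mid X)\le1+e^{Cpt^c}\,\frac{\pi((0,t))}{\pi([t,2t])}\cdot\frac{\bar L((0,t))}{\bar L([t,2t])}.
$$
The ratio of prior masses is bounded, and the last ratio is independent of $X_S$. Lemma A.3 now gives the first bound.

If $C_1$ is large, Lemma A.2(3) gives $x^2w_\tau(x)\le\exp\{D_\tau(x)-c(x^2-z^2)\}$ for $|x|>z$. If the right side exceeds $e$, then $D_\tau(x)>1$ and $x^2\le z^2+D_\tau(x)/c$. Since $w_\tau\le1$, it follows that
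$$
x^2w_\tau(x)\le\min\big\{e^{D_\tau(x)},\ C+C\zeta^2D_\tau(x)\big\}\qquad(|x|>z).\tag{A.6}
$$
For $\kappa\le1$ this yields $\mathbb EV\le p\,\mathbb Ee^\Delta\lesssim p$. For $\kappa>1$ it yields $\mathbb EV\lesssim p+\zeta^2\log\mathbb Ee^\Delta\lesssim p+\kappa\zeta^2$. As $p\le\kappa\zeta^2$, the second bound follows.

Finally let $\tau\le t/2$ and $|x|>z$. Since $D_{t/2}\le B\log2$, (A.6) gives $w_{t/2}(x)=o(1)$. By Lemma A.1,
$$
m_\tau(x)\le(1+o(1))\,m^1_{t/2}(x)\le(2^{-\alpha/2}+o(1))\,m_t(x).
$$
Thus $\Delta\ge ck$ on $\{\tau\le t/2\}$, where $k=\#\{i\in S:|X_i|>z\}$. Apply Markov's inequality given $X_S$, and then use $Ee^{-ck}\le\exp\{-(1-e^{-c})\bar k\}$. ∎

Define
$$
\rho(y)=\max_{\mu\ge0}\mu^2\Phi(y-\mu),\qquad y_*^2=\zeta^2+2\log\zeta ,
$$
and let $\mu_*$ be a maximizer for $y=y_*$. Part 3 of the next lemma is close to Johnstone (1994), and its proof uses the standard block prior.

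**Lemma A.5.**

1. *As $y\to\infty$, $\rho(y)=y^2-(2+o(1))y\sqrt{2\log y}$. For large $y\le y'$, $\rho(y')-\rho(y)\le y'^2-y^2$.*
2. *If $y=y_*+O(\zeta^{-1}\log\zeta)$ and $Y\sim N(\mu_*,1)$, then $P(|Y|>y)=o(1/\zeta)$ and*
$$\mu_*^2P(Y\le y)=\rho(y_*)+(1+o(1))(y^2-y_*^2),\qquad E\big[e^{-\zeta(y-Y)/2};\,Y\le y\big]=O(\zeta^{-2}).$$
3. *$R_n^*=p\rho(y_*)+O(p)$.*

*Proof.* A maximizer satisfies $\mu^2\ge\rho(y)\ge y^2/2$. With $\nu=y-\mu$, it also satisfies $\mu\phi(\nu)=2\Phi(\nu)$. Hence $\nu\to\infty$, $\phi(\nu)\sim2/y$ and $\nu^2=2\log y+O(1)$. This gives the expansion. Shifting $\mu$ by $y'-y$ gives $\sqrt{\rho(y')}\le\sqrt{\rho(y)}+y'-y$. Since $\rho(y)\le y^2$, part 1 follows.

In part 2, $\phi(x-\mu_*)\sim2/\zeta$ uniformly for $x$ between $y$ and $y_*$. This gives the first two claims. The third follows from $\phi(y-\mu_*-s)\le\phi(y-\mu_*)e^{(y-\mu_*)s}$ and $y-\mu_*=o(\zeta)$.

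Hard thresholding at $y_*$ has risk at most $p(\rho(y_*)+1)+Cny_*\phi(y_*)=p\rho(y_*)+O(p)$.

For the lower bound, take $p$ disjoint blocks of $m=\lfloor n/p\rfloor$ coordinates. In each block, independently, place one entry $\mu=\mu_*$ at a uniform position. Let $Y$ be the observation at that position, and let $W=\sum e^{\mu Z_j}$, summed over the other observations in the block. The posterior probability of the true position is at most $e^{\mu Y}/W$. The Bayes risk of the block is therefore at least $\mu^2E(1-2e^{\mu Y}/W)_+$.

The part of $W$ with $Z_j\le\zeta$ has mean $(1+o(1))me^{\mu^2/2}$. Its variance is at most
$$
me^{2\mu^2}\Phi(\zeta-2\mu)\lesssim m^2e^{\mu^2}e^{-(\zeta-\mu)^2}\lesssim m^2e^{\mu^2}\zeta^{-2}.
$$
So $W\ge\frac m2e^{\mu^2/2}=:e^{\mu y}$ with probability $1-O(\zeta^{-2})$. Here
$$
y=\zeta+\frac{(\zeta-\mu)^2}{2\mu}+O(1/\zeta)=y_*+O(1/\zeta).
$$
By part 2, the Bayes risk of each block is at least $\rho(y_*)-C$. ∎

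**Proof of Theorem 3.2.**

*Upper bound.* Theorem 3.1, Jensen's inequality and Lemma A.2(1) give
$$
E\|\hat\theta-\theta_0\|^2\le\sum_{i\in S}\theta_{0i}^2\,\mathbb P(|\theta_i|\le1)+Cp.\tag{A.7}
$$
Since $\theta_{0i}^2\le2X_i^2+2(X_i-\theta_{0i})^2$, Lemma A.4 turns this into
$$
E\|\hat\theta-\theta_0\|^2\le\sum_{i\in S}\theta_{0i}^2P(|X_i|\le z)+C\kappa\zeta^2.\tag{A.8}
$$
With $\kappa=p\zeta^{-2}$, the right side is at most $p\rho(z)+Cp\sim\max(1,\alpha/4)p\zeta^2$.

*Lower bound.* For $\alpha\le4$ use Lemma A.5. For $\alpha>4$ put $\sigma=(p\zeta^3/n)^{1/4}$, so that $NH(\sigma)\gtrsim p\zeta^3$ and $\zeta_\sigma^2\sim\alpha\zeta^2/4$. Let $\theta_{0i}=(1-2\eta)\zeta_\sigma$ on $S$, and keep $t$ as above.

We have $r_\tau(x)\le e^{x^2/2}$ for all $\tau$, and $r_\tau\ge1/2$ for $\tau\le t$. Hence
$$
\Pi(\tau>\sigma\mid X)\le\frac{2^pe^{\|X_S\|^2/2}}{\pi((0,t))\,\bar L((0,t))}\;\bar L((\sigma,\infty)).
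$$
By Lemma A.3, the fraction is at most $\exp\{O_P(p\zeta^2)\}$, and the last factor is at most $e^{-cp\zeta^3}$ with probability tending to one. So $\mathbb P(\tau>\sigma)\to0$.

Lemma A.2(2) now gives $\hat\theta_i=o_P(\zeta)$ for $i\in S$. By symmetry among these coordinates, $R_n\ge(1-o(1))(1-2\eta)^2p\zeta_\sigma^2$. Let $\eta\to0$. ∎

The remaining theorems require the location of $\tau$. For the marginal maximum likelihood estimator under the horseshoe, related bounds appear in van der Pas, Szabó and van der Vaart (2017) and, with a sharp constant, in Banerjee, Castillo and Villers (2026). For $M\ge0$ with $0<\int\pi LM<\infty$, let $\Pi_M$ be the law with density proportional to $\pi LM$.

**Lemma A.6.** *Let $\alpha<4$ and $\varepsilon\in(0,1)$. There are $\delta,c>0$ with the following property. Suppose $t\to0$ and $\kappa:=Nq(t)\to\infty$. For large $n$ there is an event, determined by $(X_i)_{i\notin S}$ and of probability at least $1-e^{-c\kappa}$, on which the following hold for all $M$. Here $\tau,\sigma$ range over $\mathcal T$.*

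1. *If $M(\tau)\le e^{\delta\kappa}(\tau/t)^{\alpha\kappa}M(\sigma)$ for $t\le\sigma\le\tau$, then $\Pi_M(\tau>(1+\varepsilon)t)\le e^{-c\kappa}$.*
2. *If $M(\tau)\le e^{\delta\kappa}\max(\delta,\tau/t)^{\alpha\kappa}M(\sigma)$ for $\tau\le t\le\sigma\le2t$, then $\Pi_M(\tau\le(1-\varepsilon)t)\le e^{-c\kappa}$.*

*Proof.* Take $\delta<\varepsilon$ small and $I=(t,(1+\delta)t]$. The constants $C$ below do not depend on $\delta$. By Lemma A.3 and Markov's inequality, $\bar L(I)\ge e^{-(1+C\delta)\kappa}$ except with probability $e^{-\delta\kappa}$.

For part 1 and $j\ge0$ put
$$
u_j=(1+\varepsilon)(1+\delta)^j,\qquad h_j=(1+\varepsilon)^\alpha\big(1+\alpha j\log(1+\delta)\big).
$$
The blocks $u_jI$ cover $((1+\varepsilon)t,\infty)$; discard those of prior mass zero. Lemma A.3(2), applied at $(1+\varepsilon)t$, gives $NH(u_jt)\ge(1-\delta)\kappa h_j$. By Lemma A.3(3), $\bar L(u_jI)\le e^{-(1-2\delta)\kappa h_j}$ for all $j$, except with probability $\sum_je^{-\delta\kappa h_j/2}$.

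Also $\pi(u_jI)\le u_j^A\pi(I)$. Comparing each block with $I$ gives
$$
\log\Pi_M(u_jI)\le A\log u_j+\kappa\big\{1+\alpha\log u_j-(1-2\delta)h_j+C\delta\big\}.
$$
Now $1+\alpha\log u_j\le(1-\beta)h_j$, where $1-\beta=(1+\alpha\log(1+\varepsilon))/(1+\varepsilon)^\alpha<1$. For small $\delta$ and large $n$, the right side is thus at most $-\beta\kappa h_j/2$. Sum over $j$.

For part 2, cover $(\delta t,(1-\varepsilon)t]$ by finitely many blocks $uI$ with $\delta\le u\le1-\varepsilon$. Except with probability $e^{-c\kappa}$, each satisfies $\bar L(uI)\le e^{-(u^\alpha-\delta)\kappa}$, and $\bar L((0,\delta t])\le e^{\delta\kappa}$. Then
$$
\log\Pi_M(uI)\le\kappa(1-u^\alpha+\alpha\log u+C\delta)+O(1),
$$
$$
\log\Pi_M((0,\delta t])\le\kappa(1+\alpha\log\delta+C\delta)+O(1).
$$
The function $1-u^\alpha+\alpha\log u$ increases strictly on $(0,1]$ and vanishes at $1$. So both bounds are at most $-c\kappa$ when $\delta$ is small. ∎

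For $\alpha<4$, $p\to\infty$ and fixed $s>0$, define $t_s$ by $Nq(t_s)=sp$. Then $t_s\sim s^{1/\alpha}t_1$ and $\zeta_{t_s}\sim\zeta$. Put $t^*=2t_{B/\alpha}$. The posterior of $\tau$ is $\Pi_M$ with $M(\tau)=\prod_{i\in S}m_\tau(X_i)$. By Lemma A.1(1), $M(\tau)/M(\sigma)\le(\tau/\sigma)^{Bp}$ for $\sigma\le\tau$. Lemma A.6 therefore gives, uniformly in $\theta_0$,
$$
\mathbb P(\tau>t^*)\le2e^{-cp}.\tag{A.9}
$$

**Proof of Theorem 3.3.** Fix $\varepsilon\in(0,1)$, and note that $2\log\zeta\sim\log\log(n/p)$.

*Upper bound.* Since $\alpha<4$, the threshold $y=y_t$ in Lemma A.4 satisfies $y^2=y_*^2+2\log(p/\kappa)+o(1)$. For $C\ge1$ we can write $\min\{1,Ce^{-c(x^2-y^2)}\}=P(x^2\le y^2+W)$, where $W\ge0$ is a shifted exponential variable. Lemma A.5(1) thus gives, for all $\mu$,
$$
\mu^2E\min\big\{1,Ce^{-c((\mu+Z)^2-y^2)}\big\}\le E\rho\big(\sqrt{y^2+W}\big)\le\rho(y_*)+2\log(p/\kappa)+O(1).\tag{A.10}
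$$

If $p\le\zeta^2$, take $\kappa=1$. Lemmas A.2(3) and A.4 give $\mathbb P(|\theta_i|\le1\mid X_S)\le Ce^{-c(X_i^2-y^2)}$ for $i\in S$. By (A.7), (A.10) and Lemma A.5(3),
$$
R_n\le R_n^*+2p\log p+O(p).
$$
This proves the last assertion. It also gives an excess of at most $2(1+\varepsilon)p\log\zeta+O(p)$ when $p\le\zeta^{1+\varepsilon}$.

Now let $p>\zeta^{1+\varepsilon}$ and take $\kappa=p\zeta^{-1-\varepsilon}$. We prove the same bound in two cases.

*Case 1: $\bar k\ge\kappa\zeta^{\varepsilon/2}$.* On $\{\tau>t/2\}$ we have $D_\tau\le B\log2$. By Lemma A.2(3) and (A.10), this event contributes at most $p\rho(y_*)+2(1+\varepsilon)p\log\zeta+O(p)$ to the sum in (A.7).

By Lemma A.4, the complement has probability at most $C\exp(-c\zeta^{\varepsilon/2})$. By (A.6),
$$
\sum_{i\in S}\theta_{0i}^2w_\tau(X_i)\le C\zeta^2(p+\Delta)+2\sum_{i\in S}(X_i-\theta_{0i})^2 .
$$
The right side has second moment $O(p^2\zeta^4)$, because $\mathbb Ee^\Delta\le Ce^{Cp}$. By Cauchy–Schwarz, the complement contributes $o(p)$.

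*Case 2: $\bar k<\kappa\zeta^{\varepsilon/2}$.* Define $\nu$ by $1-\Phi(\nu)=\zeta^{-1-\varepsilon/4}$, so that $\nu^2\sim(2+\varepsilon/2)\log\zeta$. At most $\bar k/(1-\Phi(\nu))\le p\zeta^{-\varepsilon/4}$ indices have $|\theta_{0i}|>z-\nu$. Each of them contributes at most $\rho(z)\le(z-\nu)^2+2z\nu$ to (A.8). Since $z^2=\zeta^2+O(\log\zeta)$, the risk is at most
$$
p(z-\nu)^2+o(p\zeta)=p\zeta^2-(2+o(1))\,p\zeta\sqrt{(2+\varepsilon/2)\log\zeta}.
$$
By Lemma A.5 this is below $R_n^*$ for large $n$.

Letting $\varepsilon\to0$ completes the upper bound.

*Lower bound.* Let $p\ge\sqrt{\log n}$ and $\theta_{0i}=\mu_*$ on $S$. Now put $\kappa=p\zeta^{\varepsilon-1}\gtrsim\zeta^\varepsilon$, and define $t$ by $Nq(t)=\kappa$.

We have $g_{t^*}(1)\le\zeta^{B+1}g_{t^*}(\zeta)\lesssim\zeta^Bp/n$. Let $y_0^2=\zeta^2-(2B+4)\log\zeta$. Lemma A.2(2) gives $r_\tau(x)=1+O(\zeta^{-2})$ for $|x|\le y_0$ and $\tau\le t^*$.

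By Lemma A.5(2), the number $k$ of $i\in S$ with $|X_i|>y_0$ is binomial with mean $o(p/\zeta)=o(\kappa)$. By Chernoff's bound, $Bk\le\alpha\kappa$ except with probability $e^{-c\kappa}$. The function $M(\tau)=1\{\tau\le t^*\}\prod_{i\in S}r_\tau(X_i)$ satisfies
$$
M(\tau)\le e^{Cp/\zeta^2}(\tau/\sigma)^{Bk}M(\sigma)\qquad(\sigma\le\tau).
$$
Lemma A.6(1) and (A.9) therefore give $\mathbb P(\tau>2t)\lesssim e^{-c\kappa}=O(\zeta^{-2})$.

Let $y^2=y_*^2+2(1-\varepsilon)\log\zeta$, so that $q(t)\asymp\zeta\phi(y)$. For $\tau\le2t$ and $\zeta/2\le x\le y$, Lemma A.2(2) and (A.1) give
$$
T_\tau(x)\le o(1/\zeta)+C\zeta e^{-\zeta(y-x)/2}.
$$
For other $\tau$ we use $T_\tau(x)\le y$. By Lemma A.5(2), $E[\hat\theta_i;\ \zeta/2\le X_i\le y]=O(1/\zeta)$ for $i\in S$. Hence
$$
E(\hat\theta_i-\mu_*)^2\ge E\big[\mu_*^2-2\mu_*\hat\theta_i;\ \zeta/2\le X_i\le y\big]\ge\rho(y_*)+(2-2\varepsilon-o(1))\log\zeta .
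$$
Sum over $S$, apply Lemma A.5(3), and let $\varepsilon\to0$. ∎

Let $Q_0=\sum_{i\notin S}\theta_i^2$. Put $K_\alpha=\alpha/(2-\alpha)=a/(1-a)$ for $\alpha<2$, and $K_2=\infty$.

**Lemma A.7.** *Let $\alpha\le2$ and $p\to\infty$, and fix $0<s<s'$.*

1. *If $\Gamma>sK_\alpha$, then $\sup_{\tau\le t_s}\Pi(Q_0>\Gamma p\zeta^2\mid X,\tau)\to0$ in probability.*
2. *If $\Gamma<sK_\alpha$, then $\sup_{t_s\le\tau\le t_{s'}}\Pi(Q_0\le\Gamma p\zeta^2\mid X,\tau)\to0$ in probability.*

*Proof.* Write $t=t_s$ and fix a small $\eta>0$. Given $X$ and $\tau$, the $\theta_i$ are independent. All sums below are over $i\notin S$.

In part 1 we have $\alpha<2$. Let $b=(1+\eta)\zeta$. The terms of $Q_0$ with $|\theta_i|\le t/\tau_0$ total at most $Cnt^2=o(p)$. For every $\tau$, the terms with $|X_i|>b$ have conditional mean at most $\sum(1+X_i^2)1\{|X_i|>b\}=o_P(p)$.

Let $Y_i=\theta_i^21\{|\theta_i|>t/\tau_0,\ |X_i|\le b\}$. On this range $g_\tau\le g_t$, and $r_\tau\ge r_t(0)\to1$. So for $j=1,2$ and all $\tau\le t$,
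$$
E(Y_i^j\mid X,\tau)\le F_j(X_i),\qquad F_j(x)=\frac{1\{|x|\le b\}}{r_t(0)\phi(x)}\int\theta^{2j}\phi(x-\theta)g_t(\theta)\,d\theta .
$$
We have $EF_j(Z)\sim E_t[\theta^{2j};|\theta+Z|\le b]$, to which the range $|\theta|>(1+2\eta)\zeta$ contributes $o(q(t))$. Karamata's theorem gives
$$
N\,EF_j(Z)\le(1+o(1))\frac{s\alpha}{2j-\alpha}(1+2\eta)^{2j-\alpha}p\zeta^{2j}.
$$
Uniformly in $\tau$, the conditional variance of $\sum Y_i$ is therefore $O_P(p\zeta^4)$. Its conditional mean is at most $\sum\min\{F_1(X_i),1+b^2\}$, a sum of independent variables with total variance $O(p\zeta^4)$. Since $p\to\infty$, two applications of Chebyshev's inequality prove part 1 when $\eta$ is small.

For part 2 let $Y_i=\theta_i^21\{\eta\zeta\le|\theta_i|\le(1-2\eta)\zeta,\ |X_i|\le(1-\eta)\zeta\}$. On this range $g_\tau\ge g_t$, and $r_\tau\le1+\eta$ by Lemma A.2(2). Thus $E(Y_i\mid X,\tau)\ge F(X_i)$, where
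$$
F(x)=\frac{1\{|x|\le(1-\eta)\zeta\}}{(1+\eta)\phi(x)}\int_{\eta\zeta\le|\theta|\le(1-2\eta)\zeta}\theta^2\phi(x-\theta)g_t(\theta)\,d\theta .
$$
By regular variation,
$$
N\,EF(Z)\sim\frac{sp\zeta^2}{1+\eta}\int_\eta^{1-2\eta}\alpha u^{1-\alpha}\,du .
$$
The integral tends to $K_\alpha$ as $\eta\to0$. Both $Y_i$ and $F$ take values in $[0,\zeta^2]$, so each variance is at most $\zeta^2$ times the corresponding mean. Apply Chebyshev's inequality to $\sum F(X_i)$, and then conditionally to $\sum Y_i$. ∎

**Proof of Theorem 3.4.** Take $t$ and $z$ from Lemma A.4 with $\kappa=p\zeta^{-2}$.

Suppose first that $\alpha\le2$, so that $z\sim\zeta$ and $t=o(t_1)$. The following hold uniformly when $\tau/t_1$ and $\sigma/t_1$ lie in a compact subset of $(0,\infty)$:
$$
\frac{m^1_\tau(x)}{m^1_\sigma(x)}\sim\Big(\frac\tau\sigma\Big)^\alpha\ \ (x\in\mathbb R),\qquad m^0_\tau(x)\sim\phi(x)\ \ (|x|\le z),\qquad m_\tau(x)\sim m^1_\tau(x)\ \ (|x|>z).\tag{A.11}
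$$
They follow respectively from $\omega\to\alpha$, Lemma A.2(2) and (A.6).

*Upper bound for $a<1$.* Let $J=\{i\in S:|X_i|\le z,\ |\theta_i|\le1\}$. Then
$$
\|\theta_S-X_S\|^2\le(z+1)^2|J|+4V+\sum_{i\in S}(\theta_i-X_i)^21\{|\theta_i|>1\}.
$$
The last two terms have expectation $O(p)$ by Lemmas A.4 and A.2(1), as does $\|X_S-\theta_{0S}\|^2$. Hence, uniformly in $\theta_0$,
$$
\|\theta_S-\theta_{0S}\|^2\le|J|\zeta^2+o_{\mathbb P}(p\zeta^2).\tag{A.12}
$$

Given $X$, $J$ and the event $\{\tau\le t^*\}$, the law of $\tau$ is $\Pi_M$ with
$$
M(\tau)=1\{\tau\le t^*\}\prod_{i\in J}m^0_\tau(X_i)\prod_{\substack{i\in S\setminus J\\|X_i|\le z}}m^1_\tau(X_i)\prod_{\substack{i\in S\\|X_i|>z}}m_\tau(X_i).
$$
Fix a small $\varepsilon>0$. Let $s$ be the smallest positive multiple of $\varepsilon$ with $sp\ge p-|J|$; it takes finitely many values. By (A.11), $M(\tau)\le e^{o(p)}(\tau/\sigma)^{\alpha sp}M(\sigma)$ for $t_s\le\sigma\le\tau$.

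The event in Lemma A.6 does not depend on $M$, so that lemma and (A.9) give $\mathbb P(\tau>(1+\varepsilon)t_s)\to0$. For large $n$ we have $(1+\varepsilon)t_s\le t_{s'}$ with $s'=(1+2\varepsilon)^\alpha s$. Apply Lemma A.7(1) to each possible $s'$ and add (A.12). With $\mathbb P$-probability tending to one, uniformly in $\theta_0$,
$$
\|\theta-\theta_0\|^2\le\zeta^2\big\{|J|+K_\alpha(p-|J|)+C\varepsilon p\big\}\le(\gamma(a)+C\varepsilon)p\zeta^2 .
$$

*Lower bound for $a\le1/2$.* Let $\theta_{0i}=(1-2\eta)\zeta$ on $S$. By (A.9) and Lemma A.2(2), $\mathbb P(|\theta_i|\le1)\to1$ for $i\in S$. Thus $\|\theta-\theta_0\|^2\ge((1-2\eta)^2-o_{\mathbb P}(1))p\zeta^2$. Take $\eta$ small.

*Lower bound for $1/2<a\le1$.* Let $\theta_{0i}=n$ on $S$. With probability tending to one, $|X_i|>z$ for all $i\in S$. Then $M(\tau)=\prod_{i\in S}m_\tau(X_i)$ satisfies the hypothesis of Lemma A.6(2) at $t_1$. For $\tau\ge\delta t_1$ this follows from (A.11), and Lemma A.1(3) extends it to smaller $\tau$.

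Together with (A.9), this gives $\mathbb P(t_s\le\tau\le t^*)\to1$ for every $s<1$. By Lemma A.7(2), $\mathbb P(Q_0>\Gamma p\zeta^2)\to1$ for every $\Gamma<K_\alpha=\gamma(a)$.

*Lower bound for $a>1$.* Again let $\theta_{0i}=n$ on $S$. Then $\bar k\sim p$, so $\mathbb P(\tau\le t/2)\to0$ by Lemma A.4.

For $\tau>t/2$ and $|x|\le1$ we have $\Pi(|\theta|>t/2\mid x,\tau)\ge c$. If $\tau>\tau_0$, this follows from (A.5). If $\tau\le\tau_0$, the event $\{\tau<|\theta|\le2\tau\}$ already has posterior probability at least $P(1<|\xi|\le2)\phi(3)/\phi(0)$.

With probability tending to one, at least $N/2$ indices outside $S$ have $|X_i|\le1$. By conditional independence, with $\mathbb P$-probability tending to one,
$$
Q_0\ge cnt^2=p\,(n/p)^{1-1/\min(a,2)+o(1)}.
$$
This proves the remaining assertions. ∎
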